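\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pos}{\mathsf{Pos}}
\newcommand{\Mat}{\mathsf{Mat}}
\newcommand{\Fin}{\mathsf{FinSet}}
\newcommand{\un}{\underline}
\newcommand{\mrto}{\rightarrowtail}
\newcommand{\erto}{\mathrel{\circ\mkern-7mu\rightarrow}}
\newcommand{\elto}{\mathrel{\leftarrow\mkern-7mu\circ}}
\newcommand{\pto}{\rightharpoonup}
\newcommand{\sq}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}
\DeclareMathOperator{\Ar}{Ar}
\DeclareMathOperator{\Cx}{Cx}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
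\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\title{Additivity and Fiber Sequences without Pushouts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sarazola and Shapiro proved Additivity, Delooping, Fibration and Localization theorems for ECGW categories, which are CGW categories equipped with pushouts and several further layers of structure. We show that Additivity holds for every CGW category with a functorial sum, which need be neither associative nor commutative. When the sum is symmetric monoidal the other three theorems hold too, and the acyclic objects need only be closed under extensions. The hypothesis for Additivity is optimal up to homotopy. Additivity forces $|S_\bullet\C|$ to be an H-space, and CGW categories with sums realize all connected H-spaces, whereas arbitrary CGW categories realize all connected spaces with abelian fundamental group. New examples include forests, planar graphs and matroids. We also prove Wittich's conjecture that the $K$-theory of matroids is $\mathbb{S}\vee H\Z$.
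\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{CGW categories} of Campbell and Zakharevich \cite{CZ} are double categories whose two kinds of morphisms stand in for admissible monomorphisms and epimorphisms. They give a single construction of $K$-theory for exact categories, finite sets and varieties. Their axioms are weak, however, and the Additivity Theorem is obtained in \cite{CZ} only for the examples that come from Campbell's subtractive categories \cite{Cam}.

Sarazola and Shapiro \cite{SS} proved Additivity for \emph{ECGW categories}, and deduced Delooping, Fibration and Localization theorems from it. An ECGW category has a second class of squares, two classes of ``good squares'', and a ``$\star$-pushout'' for every span of m-morphisms, subject to a pushout lemma and a pullback lemma. The proof follows McCarthy's \cite{McC} and draws on all of this structure. As far as we know, these are still the most general theorems of their kind for CGW categories; see the recent account in \cite[\S1]{BSZ}. Pushouts are a serious restriction in combinatorics. Two forests glued along a common subforest can contain a cycle, and two matroids with a common restriction need not have any amalgam.

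In this article we remove the pushouts. One of the CGW axioms says that any two objects have an extension, and we ask only that an extension can be chosen functorially. A \emph{sum} on $\C$ is a double functor $\oplus\colon\C\times\C\to\C$ for which the initial object is a two-sided unit. A sum suffices to define a simplicial groupoid $S_\bullet E(\A,\C,\B)$ of extensions. Every ECGW category has a sum, and the result is then the simplicial groupoid used in \cite{SS} (Proposition~\ref{comparison}). Our main result is Theorem~\ref{additivity}.

\begin{theorem*}[Additivity]
Let $\C$ be a CGW category with a sum, and let $\A,\B$ be classes of objects that contain $\varnothing$ and are closed under isomorphism. Then $(A\mrto C\elto B)\mapsto(A,B)$ induces a homotopy equivalence
\[|S_\bullet E(\A,\C,\B)|\to|S_\bullet\A|\times|S_\bullet\B|.\]
\end{theorem*}

One would like to drop the sum as well, and prove Additivity for all CGW categories. This is impossible, however the category of extensions is defined, because Additivity makes $|S_\bullet\C|$ an H-space. Theorem~\ref{realization} determines which spaces occur.

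\begin{theorem*}[Realization]
A connected CW complex is homotopy equivalent to $|S_\bullet\C|$ for some CGW category $\C$ if and only if its fundamental group is abelian. One can take $\C$ to have a sum if and only if the complex is an H-space.
\end{theorem*}

Thus Additivity fails for a CGW category that realizes $S^2$, and every CGW category that satisfies Additivity has the homotopy type of one with a sum. A category that realizes $S^7$ shows that a sum alone does not provide deloopings. For those we ask that the sum be \emph{symmetric}, meaning symmetric monoidal. We can then iterate the $S_\bullet$-construction, and introduce weak equivalences whose kernels and cokernels lie in a given class $\W$. Additivity persists, and we obtain Theorems~\ref{delooping}, \ref{fibration} and~\ref{localization}.

\begin{theorem*}[Delooping, Fibration, Localization]
Let $\C$ be a CGW category with a symmetric sum, and let $\V\subseteq\W$ be classes of objects closed under extensions. The iterated $S_\bullet$-construction gives a spectrum $K(\C,\W)$ which is an $\Omega$-spectrum from its first space $|wS_\bullet\C|$ onward. There are homotopy fiber sequences of spectra
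\[K(\W,\V)\to K(\C,\V)\to K(\C,\W),\qquad K(\W)\to K(\C)\to K(\C,\W).\]
\end{theorem*}

Here the hypothesis on $\V$ and $\W$ is also weaker than in \cite{SS}, where they must satisfy two-out-of-three for extensions.

Our method is to treat the unions of subobjects that Additivity requires as part of the data of a flag of extensions, so that they never have to be constructed. A flag can then be deformed by sliding the subobjects one way and the quotients the other way until what remains is a sum. This homotopy is a close relative of the one in Grayson's proof of the classical theorem \cite{Gra}, and the idea of using a subdivision to obtain an explicit homotopy is his.

Several other ingredients have precedents. Symmetric sums appear for proto-exact categories in \cite{ELY} and for squares categories in \cite{CKMZ}. The latter paper already shows that they make $K$-theory an infinite loop space, so the content of our Delooping Theorem is that the $S_\bullet$-construction itself supplies deloopings. The passage from Additivity to deloopings and fiber sequences is modeled on \cite[\S\S1.5--1.6]{Wal} and \cite{SS}. Convex subsets of posets are used in a related way in \cite{GKT1}. The categories in the Realization Theorem are decorated versions of the decomposition space of intervals of \cite{GKT2}, which goes back to Lawvere.

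Graphs and matroids serve as running examples. For matroids we also compute the terms of the localization sequence. We show that $K(\Mat)\simeq\mathbb{S}\vee H\Z$ (Theorem~\ref{matroids}), as conjectured by Wittich \cite{Wit}.

\section{Categorical preliminaries}

All categories are small. We write $|-|$ for the realization of a multisimplicial set, space or groupoid. All our spaces are realizations of multisimplicial sets, so realization preserves finite products and levelwise homotopy equivalences.

\subsection{CGW categories}

A double category has a category $\M$ of m-morphisms ($\mrto$), a category $\E$ of e-morphisms ($\erto$), and squares. We write $\sq ABCD$ for a diagram whose rows are m-morphisms pointing right and whose columns are e-morphisms pointing down. As in \cite{SS}, our double categories have \emph{shared isomorphisms}. This means that the isomorphisms of $\M$ and $\E$ are identified, and that a diagram with two parallel isomorphisms is a square exactly when it commutes. A natural isomorphism of double functors is a family of isomorphisms that commutes with both kinds of morphisms.

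Let $\Ar_\square\E$ be the category of e-morphisms and squares between them. Let $\Ar_\triangle\M$ be the category of m-morphisms and commutative squares that are invertible on domains. Define $\Ar_\square\M$ and $\Ar_\triangle\E$ dually.

\begin{defn}[{\cite[Definition 2.5]{CZ}, with the conventions of \cite{SS}}]
A \textbf{CGW category} is a double category with equivalences
\[k\colon\Ar_\square\E\to\Ar_\triangle\M,\qquad c\colon\Ar_\square\M\to\Ar_\triangle\E\]
that commute with the codomain functors, such that the following hold.
\begin{itemize}
\item[(Z)] There is an object $\varnothing$ that is initial in both $\M$ and $\E$.
\item[(M)] All morphisms of $\M$ and $\E$ are monic.
\item[(K)] Call $A\mrto C\elto B$ an \textbf{extension} if $\sq\varnothing BAC$ is a square. Then $(f,c(f))$ and $(k(g),g)$ are extensions for all $f$ in $\M$ and $g$ in $\E$.
\item[(A)] For all $A,B$ there is an object $C$ with extensions $A\mrto C\elto B$ and $B\mrto C\elto A$.
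\end{itemize}
The squares are called \textbf{distinguished}. They are determined by their boundaries.
\end{defn}

A \emph{staircase} of length $n$ consists of objects $X_{ij}$ for $0\le i\le j\le n$, with $X_{ii}=\varnothing$, together with morphisms $X_{ij}\mrto X_{i,j+1}$ and $X_{i+1,j}\erto X_{ij}$ that form distinguished squares. Staircases and their isomorphisms form a simplicial groupoid $S_\bullet\C$, with simplicial set of objects $s_\bullet\C$. We have
\[|S_\bullet\C|\simeq|s_\bullet\C|\simeq BQ\C,\]
and isomorphic double functors induce homotopic maps on $s_\bullet$. For the $Q$-construction see \cite[\S\S4, 7]{CZ}. The other statements are \cite[Lemma 1.4.1]{Wal} and its corollary, whose proofs use only that staircases can be transported along isomorphisms.

\subsection{Posets and convex subsets}

A subset $D$ of a poset is \emph{convex} if $a\le b\le c$ and $a,c\in D$ imply $b\in D$. It is \emph{lower} if it is closed downward, and \emph{upper} if it is closed upward. Convex subsets $D,D'$ are \emph{independent} if no element of $D$ is comparable with an element of $D'$. In that case $D\cup D'$ is convex, and both parts are lower and upper in it.

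\begin{defn}
For a finite poset $P$, the double category $\Cx(P)$ has the convex subsets of $P$ as objects. There is one m-morphism $L\mrto D$ if $L$ is a lower subset of $D$, and one e-morphism $U\erto D$ if $U$ is an upper subset of $D$. The squares are the diagrams $\sq{L\cap U}{U}{L}{D}$ with $D=L\cup U$.
\end{defn}

Let $\Pos$ be the category of finite posets in which a morphism $f\colon P\pto Q$ is a monotone map to $Q$ from a convex subset of $P$. The cartesian product of posets is a functor $\Pos\times\Pos\to\Pos$. Taking preimages gives a double functor $f^{-1}\colon\Cx(Q)\to\Cx(P)$, which preserves the empty set and independence.

Write $[n]=\{0<\dots<n\}$ and $\un n=\{1<\dots<n\}$. A monotone map $\alpha\colon[m]\to[n]$ determines $\alpha^\flat\colon\un n\pto\un m$, where
\[\alpha^\flat(i)=t\quad\text{if}\quad\alpha(t-1)<i\le\alpha(t).\]
Its domain is $\{i:\alpha(0)<i\le\alpha(m)\}$. This defines a functor $\un\bullet\colon\Delta^{\mathrm{op}}\to\Pos$.

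\section{CGW categories with sums}

In this section we define objects filtered by a finite poset. They will serve as extensions, as flags of extensions, and as the simplices of the iterated $S_\bullet$-construction.

\subsection{A motivating example: exact categories}

Consider an admissible monomorphism of short exact sequences, from $A'\mrto C'\twoheadrightarrow B'$ to $A\mrto C\twoheadrightarrow B$. The subobjects
\[0,\quad A',\quad A,\quad C',\quad A+C',\quad C\]
of $C$ are indexed by the six lower subsets of $\un2\times\un2$. The two incomparable points of this poset correspond to the subquotients $A/A'$ and $B'$, and there is a canonical isomorphism
\[(A+C')/A'\cong A/A'\oplus B'.\]
We will keep these subobjects and this isomorphism, and forget the universal property of $A+C'$.

\subsection{Sums and filtered objects}

\begin{defn}
A \textbf{sum} on a CGW category $\C$ is a double functor $\oplus\colon\C\times\C\to\C$ with natural isomorphisms $A\oplus\varnothing\cong A\cong\varnothing\oplus A$. We normalize so that $\varnothing\oplus\varnothing=\varnothing$. A \textbf{symmetric sum} also has natural associativity and symmetry isomorphisms, which satisfy the axioms of a symmetric monoidal category.
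\end{defn}

A \emph{$P$-diagram} in $\C$ is a double functor $X\colon\Cx(P)\to\C$ with $X_\varnothing=\varnothing$. For instance, an $\un n$-diagram is a staircase, with $X_{ij}=X_{\{i+1,\dots,j\}}$.

\begin{defn}\label{filtered}
Let $\C$ have a symmetric sum. A \textbf{$P$-filtered object} is a $P$-diagram $X$ with an isomorphism
\[\theta_{D,D'}\colon X_D\oplus X_{D'}\to X_{D\cup D'}\]
for each independent pair $D,D'$, subject to the following conditions.
\begin{itemize}
\item[(N)] If $D_0\subseteq D$ and $D'_0\subseteq D'$ are both lower (resp.\ both upper) subsets, then $\theta_{D_0,D_0'}$ and $\theta_{D,D'}$ commute with the induced m-morphisms (resp.\ e-morphisms).
\item[(U)] The maps $\theta_{D,\varnothing}$ and $\theta_{\varnothing,D}$ are the unit isomorphisms.
\item[(S)] The maps $\theta$ commute with the symmetry isomorphism for each independent pair, and with the associativity isomorphism for each pairwise independent triple.
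\end{itemize}
We write $\C^P$ for the groupoid of $P$-filtered objects and natural isomorphisms that commute with $\theta$.
\end{defn}

The formula $(f_*X)_D=X_{f^{-1}D}$ makes $P\mapsto\C^P$ a strict functor on $\Pos$. The groupoid $\C^\varnothing$ is a point. A chain has no independent pair of nonempty subsets, so $\C^{\un\bullet}=S_\bullet\C$. The \emph{restriction} of $X$ to a convex subset $D$ is its image under the morphism $P\pto D$ that is the identity on its domain $D$.

\begin{lemma}\label{special}
Restriction is an equivalence $\C^{P\sqcup Q}\to\C^P\times\C^Q$.
\end{lemma}

\begin{proof}
We have $\Cx(P\sqcup Q)=\Cx(P)\times\Cx(Q)$. So $X\in\C^P$ and $Y\in\C^Q$ define a diagram
\[(X\boxplus Y)_{D\sqcup D'}=X_D\oplus Y_{D'}.\]
To define its maps $\theta$, interchange the two middle summands and apply the maps $\theta$ of $X$ and $Y$. The conditions of Definition~\ref{filtered} follow from naturality and coherence. The unit isomorphisms identify the restrictions of $X\boxplus Y$ with $X$ and $Y$. Conversely, for $Z\in\C^{P\sqcup Q}$, the maps $\theta_{D,D'}$ with $D\subseteq P$ and $D'\subseteq Q$ form an isomorphism $Z|_P\boxplus Z|_Q\to Z$, natural in $Z$.
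\end{proof}

Only two families of posets occur in the Additivity Theorem, and for these the symmetric structure is superfluous.

\begin{defn}\label{tworows}
Let $\C$ have an arbitrary sum, and let $R$ be $\un2\times\un n$ or $(\un1\sqcup\un1)\times\un n$. Call the two copies of $\un n$ in $R$ its \emph{rows}. We define $\C^R$ as before, except that $\theta_{D,D'}$ is given only for independent pairs with $D$ in the first row and $D'$ in the second, and only (N) and (U) are imposed.
\end{defn}

For a symmetric sum this agrees with Definition~\ref{filtered}. Indeed, two nonempty independent subsets lie in opposite rows, and there are no independent triples of nonempty subsets. The remaining maps $\theta$ are therefore determined by (U) and symmetry, and they satisfy (S) by coherence. For an arbitrary sum, these groupoids are functorial for morphisms that preserve rows. The proof of Lemma~\ref{special} still shows that $\C^{\un n\sqcup\un n}\to S_n\C\times S_n\C$ is an equivalence, since the maps $\theta$ of $X\boxplus Y$ are now just sums of unit isomorphisms.

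\subsection{Examples}

\begin{ex}
Every exact category has a symmetric sum, given by direct sum. So do finite sets, varieties and quasi-projective varieties, given by disjoint union.
\end{ex}

\begin{ex}[Graphs]\label{graphs}
Take a nonempty class of finite simple graphs that is closed under induced subgraphs and disjoint unions, such as forests or planar graphs. Both kinds of morphisms are embeddings of induced subgraphs, and a commutative square is distinguished if it is a pushout on vertex sets. The functors $k$ and $c$ take complementary induced subgraphs. Disjoint union is a symmetric sum. A $P$-filtered object amounts to a graph with vertices labeled by $P$, such that adjacent vertices have comparable labels.

Forests admit no ECGW structure. Let $B$ be the path on three vertices, and let $A$ consist of its two ends. Axiom (PO) of \cite{SS} requires a cartesian square completing the span $B\leftarrowtail A\mrto B$. The fourth corner of such a square would contain a $4$-cycle.
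\end{ex}

\begin{ex}[Matroids]
In the CGW category $\Mat$ of finite matroids, an m-morphism $N\mrto M$ is an isomorphism of $N$ with a restriction $M|S$. An e-morphism is an isomorphism with a contraction $M/S$. The distinguished squares are those isomorphic to $\sq{(M|T)/S}{M/S}{M|T}{M}$ with $S\subseteq T$; see \cite{EJS} and \cite[Example 1.15]{Ng}. Direct sum is a symmetric sum. Axiom (PO) fails because amalgams need not exist \cite[\S11.4]{Oxl}.
\end{ex}

\subsection{Comparison with ECGW categories}

\begin{prop}\label{comparison}
Let $\C$ be an ECGW category. Then $A\oplus B=A\star_\varnothing B$ is a symmetric sum on the underlying CGW category. There is a simplicial functor, which is an equivalence in each degree $n$, from $\C^{\un2\times\un n}$ to the groupoid of staircases of length $n$ in the extension category $E(\C,\C,\C)$ of \cite{SS}. It commutes with the projections to subobjects and quotients.
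\end{prop}

The proof is given in Appendix~\ref{appendix}, and nothing else depends on it. It shows that Theorem~\ref{additivity} contains the Additivity Theorem of \cite{SS} for isomorphisms. Their version with weak equivalences is a formal consequence of that case \cite[\S6]{SS}.

\section{Adding weak equivalences}

Following \cite{SS}, we regard a morphism as a weak equivalence if its kernel or cokernel lies in a chosen class of objects. In this section we express grids of such morphisms as filtered objects.

From now on, a \emph{class} of objects is assumed to contain $\varnothing$ and to be closed under isomorphism. For a class $\A$, let $\A^P\subseteq\C^P$ be the full subgroupoid of filtered objects with all values in $\A$.

\begin{defn}
A class $\W$ is \textbf{closed under extensions} if $C\in\W$ whenever there is an extension $A\mrto C\elto B$ with $A,B\in\W$.
\end{defn}

\begin{lemma}\label{pieces}
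Let $\W$ be closed under extensions, let $X$ be a $P$-diagram, and let $D\subseteq P$ be convex. If $X_{\{p\}}\in\W$ for all $p\in D$, then $X_D\in\W$.
\end{lemma}

\begin{proof}
If $p$ is minimal in $D$, then $X_{\{p\}}\mrto X_D\elto X_{D\setminus\{p\}}$ is an extension. Now use induction.
\end{proof}

Identify the poset $[m]$ with $\un{m+1}$. Composing $\un\bullet$ with the shift $[m]\mapsto[0]*[m]$ gives a functor $\Delta^{\mathrm{op}}\to\Pos$ that sends $[m]$ to $[m]$. It takes $\gamma$ to the partial map $j\mapsto\min\{t:j\le\gamma(t)\}$, which sends $0$ to $0$. Hence
\[G_{l,m}=[l]^{\mathrm{op}}\times[m]\]
is a bisimplicial object of $\Pos$, whose structure maps preserve the corner $(0,0)$.

\begin{defn}
Let $\C$ have a symmetric sum, let $\A$ be a class, and let $\W$ be closed under extensions. We define $w_{l,m}\A^P$ to be the full subgroupoid of $\A^{P\times G_{l,m}}$ on the objects $X$ with $X_{\{(p,g)\}}\in\W$ for all $p\in P$ and $g\ne(0,0)$.
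\end{defn}

By Lemma~\ref{pieces}, these form a bisimplicial groupoid $w\A^P$, functorial in $P$. Suppose $P$ is a point. Then the values of $X$ on the subsets $\{0,\dots,a\}\times\{0,\dots,b\}$ form a grid of e-morphisms with kernels in $\W$ and m-morphisms with cokernels in $\W$, as in the w-grids of \cite{SS}.

\section{The $S_\bullet$-construction}

Every construction we need is now obtained by inserting chains into the functor $P\mapsto\C^P$. In particular, we neither need nor claim that extensions form a CGW category of their own.

\begin{defn}
Let $\C$ have a sum, and let $\A,\B$ be classes. Write $S_n\A$ for the groupoid of staircases with entries in $\A$. Restriction to the two rows gives a simplicial functor
\[(s,q)\colon\C^{\un2\times\un\bullet}\to S_\bullet\C\times S_\bullet\C.\]
We define $S_\bullet E(\A,\C,\B)$ to be the preimage of $S_\bullet\A\times S_\bullet\B$.

If the sum is symmetric and $\W$ is closed under extensions, put $wS_\bullet\A=w\A^{\un\bullet}$. We define $wS_\bullet E(\A,\C,\B)\subseteq w\C^{\un2\times\un\bullet}$ to be the preimage of $wS_\bullet\A\times wS_\bullet\B$.
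\end{defn}

The objects of $S_1E(\A,\C,\B)$ are exactly the extensions $A\mrto C\elto B$ with $A\in\A$ and $B\in\B$. The projection $\un2\times\un n\to\un n$ gives a third simplicial functor $t$ to $S_\bullet\C$, which records the middle term.

\begin{defn}
Let $\C$ have a symmetric sum, and let $\W\subseteq\A$ be classes closed under extensions. The spectrum $K(\A,\W)$ has $k$th space
\[|w\A^{\un\bullet\times\dots\times\un\bullet}|,\]
with $k$ independent simplicial directions. In the last direction this simplicial space is a point in degree $0$ and the $(k-1)$st space in degree $1$. The structure map is the inclusion of the $1$-skeleton.

Fixing $l$ and $m$ gives spectra $K_{l,m}(\A,\W)$, whose realization is $K(\A,\W)$. We write $K(\A)$ for $K_{0,0}(\A,\W)$. It does not depend on $\W$, and its first space is $|S_\bullet\A|$.
\end{defn}

\section{The Additivity Theorem}

This section proves the main result, together with a version for arbitrary posets that the next two sections will use.

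\begin{thm}[Additivity]\label{additivity}
Let $\C$ be a CGW category with a sum, and let $\A,\B$ be classes of objects. Then
\[(s,q)\colon|S_\bullet E(\A,\C,\B)|\to|S_\bullet\A|\times|S_\bullet\B|\]
is a homotopy equivalence. If the sum is symmetric and $\W$ is closed under extensions, then so is
\[(s,q)\colon|wS_\bullet E(\A,\C,\B)|\to|wS_\bullet\A|\times|wS_\bullet\B|.\]
\end{thm}

The homotopy we need involves only posets. Fix a finite poset $P$ and a lower subset $L$ with complement $U$. Let $P'=L\sqcup U$ be the same set with all relations between $L$ and $U$ erased. Let $\mathsf R\subseteq\Pos$ have the objects $P\times\un n$ and $P'\times\un n$ for $n\ge0$, and the morphisms that preserve the first coordinate.

\begin{lemma}\label{sliding}
Let $F$ be any functor from $\mathsf R$ to simplicial sets. Then the map
\[j\colon|F(P'\times\un\bullet)|\to|F(P\times\un\bullet)|\]
induced by the identity $P'\to P$ has a right homotopy inverse.
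\end{lemma}

\begin{proof}
Put $Y_n=|F(P\times\un n)|$ and $Z_n=|F(P'\times\un n)|$. Let $T_n$ be the nerve of the poset $\{(a,b)\in[n]\times[n]:a\ge b\}$. Its $m$-simplices are the pairs of monotone maps $\alpha,\beta\colon[m]\to[n]$ with $\alpha\ge\beta$. Let $T'_n\subseteq T_n$ be the simplicial subset of pairs with $\beta(m)\le\alpha(0)$; this is the twofold edgewise subdivision of $\Delta^n$. Both $T_n$ and $T'_n$ are functorial in $[n]$.

We first let such pairs act. For $\alpha\ge\beta$, define
\[(\alpha,\beta)^\flat\colon P\times\un n\pto P\times\un m,\qquad
(p,i)\mapsto\begin{cases}(p,\alpha^\flat(i))&p\in L,\\(p,\beta^\flat(i))&p\in U.\end{cases}\]
To see that this is a morphism, extend $\alpha^\flat$ to the monotone map $\bar\alpha\colon\un n\to[m+1]$ given by $\bar\alpha(i)=\#\{t:\alpha(t)<i\}$, and extend $\beta^\flat$ in the same way. Since $\bar\alpha\le\bar\beta$ and $L$ is lower, the resulting map $P\times\un n\to P\times[m+1]$ is monotone. The map $(\alpha,\beta)^\flat$ is its restriction to the preimage of the convex subset $P\times\un m$, so its domain is convex.

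For composable simplicial operators we have
\begin{equation}\label{operators}
(\gamma\alpha\delta,\gamma\beta\delta)^\flat=(1\times\delta^\flat)\circ(\alpha,\beta)^\flat\circ(1\times\gamma^\flat),
\end{equation}
because this holds for each fixed $p$. So $(y,\alpha,\beta)\mapsto F((\alpha,\beta)^\flat)(y)$ is a map of simplicial spaces $Y_n\times T_n\to Y_\bullet$. Its realization $e_n\colon Y_n\times|T_n|\to|Y_\bullet|$ satisfies
\begin{equation}\label{coend}
e_n(\gamma^*y,v)=e_{n'}(y,\gamma_*v)\qquad\text{for }\gamma\colon[n]\to[n'].
\end{equation}
On the diagonal $\Delta^n\subseteq T_n$, it is the canonical map $Y_n\times|\Delta^n|\to|Y_\bullet|$.

Next suppose that $\beta(m)\le\alpha(0)$. Let $(p,i)$ and $(p',i')$ lie in the domain of $(\alpha,\beta)^\flat$, with $p\in L$ and $p'\in U$. Then $i'\le\beta(m)\le\alpha(0)<i$ and $p'\not\le p$, so these two points are incomparable. The same formula therefore defines a morphism $P\times\un n\pto P'\times\un m$, and \eqref{operators} still holds. We obtain maps
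\[e'_n\colon Y_n\times|T_n'|\to|Z_\bullet|\]
that satisfy \eqref{coend}, such that $je'_n$ is the restriction of $e_n$.

It remains to move the diagonal into $T'_n$. We use the step function model of realization, as in \cite{Dri}. For a finite poset $Q$, a point $\sum t_qq$ of $|NQ|$ is the monotone step function $[0,1]\to Q$ that takes the value $q$ on an interval of length $t_q$. Values at finitely many points are ignored, and monotone maps act by composition. For $u\in|\Delta^n|$ and $0\le\tau\le\frac12$, define
\[(h_\tau u)(x)=\bigl(u((1-\tau)x+\tau),\ u((1-\tau)x)\bigr).\]
The first entry is at least the second, so $h_\tau u\in|T_n|$. The barycentric coordinates of $h_\tau u$ are lengths of intersections of intervals whose endpoints depend continuously on $(u,\tau)$, so $h$ is continuous. It is natural in $[n]$, and $h_0$ is the diagonal. When $\tau=\frac12$, the first entry uses only values of $u$ on $(\frac12,1)$ and the second only values on $(0,\frac12)$. Hence $h_{1/2}u\in|T_n'|$.

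By \eqref{coend}, the formula $[y,u]\mapsto e_n(y,h_\tau u)$ is a well-defined homotopy on $|Y_\bullet|$. It starts at the identity and ends at $jr$, where $r[y,u]=e'_n(y,h_{1/2}u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{additivity}]
Take $P=\un2$ and $L=\{1\}$. For $R\in\mathsf R$, let $F(R)$ be the nerve of the full subgroupoid of $\C^R$ on the objects whose first row has values in $\A$ and whose second row has values in $\B$. Morphisms of $\mathsf R$ preserve rows, so $F$ is a functor. The composite
\[|F(P'\times\un\bullet)|\xrightarrow{\ j\ }|S_\bullet E(\A,\C,\B)|\xrightarrow{(s,q)}|S_\bullet\A|\times|S_\bullet\B|\]
is an equivalence in each degree, by Lemma~\ref{special} and the discussion after Definition~\ref{tworows}. So $j$ has a left homotopy inverse. By Lemma~\ref{sliding} it also has a right homotopy inverse. Therefore $j$ is a homotopy equivalence, and so is $(s,q)$.

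For the second statement, use $w\C^R$ in place of $\C^R$. The condition involving $\W$ concerns single points, so it holds on a disjoint union exactly when it holds on both parts. Thus Lemma~\ref{special} applies in each degree $(l,m,n)$, and the argument is the same.
\end{proof}

\begin{cor}
If $\C$ has a sum, then $t$ and $s\oplus q$ are homotopic as maps $|S_\bullet E(\C,\C,\C)|\to|S_\bullet\C|$.
\end{cor}

\begin{proof}
The composite $j\circ\boxplus$ is a right homotopy inverse of the equivalence $(s,q)$, and hence a two-sided one. Moreover $t\circ j\circ\boxplus=\oplus$.
\end{proof}

\begin{rmk}
The isomorphisms $\theta$ cannot be left out of the definition of $S_\bullet E$. For forests, an $n$-simplex would then be a forest with an arbitrary labeling by $\un2\times\un n$. The number of edges joining the labels $(1,2)$ and $(2,1)$ is a $2$-cocycle, which vanishes on the image of $\boxplus$. Consider a single edge labeled $(1,2),(2,1)$ and a single edge labeled $(1,1),(2,2)$. Their difference is a $2$-cycle on which the cocycle is $1$. So the section $\boxplus$ would not be an equivalence.
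\end{rmk}

\begin{prop}\label{posetadditivity}
Let $\C$ have a symmetric sum, let $P$ be a finite poset, and let $\A_p$ for $p\in P$ be classes closed under extensions. Let $Y_n\subseteq\C^{P\times\un n}$ be the full subgroupoid on the objects $X$ with $X_{\{(p,i)\}}\in\A_p$ for all $p$ and $i$. Then restriction to the subsets $\{p\}\times\un n$ is a homotopy equivalence
\[|Y_\bullet|\to\prod_{p\in P}|S_\bullet\A_p|.\]
\end{prop}

\begin{proof}
If $P$ has at most one point, this follows from Lemma~\ref{pieces}. Otherwise choose a nonempty proper lower subset $L$. By Lemma~\ref{pieces}, the conditions on $X$ define a functor on $\mathsf R$. As in the proof of Theorem~\ref{additivity}, Lemmas~\ref{special} and~\ref{sliding} show that restriction identifies $|Y_\bullet|$, up to homotopy, with the product of the corresponding spaces for $L$ and $U$. We conclude by induction on the size of $P$.
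\end{proof}

\section{Delooping}

In this section and the next two, $\C$ is a CGW category with a symmetric sum. We use Segal's criterion \cite[Proposition 1.5]{Seg}. Suppose that $M_\bullet$ is a simplicial space such that $M_0$ is a point, $M_1$ is connected, and the Segal maps $M_n\to M_1^n$ are equivalences. Then $M_1\to\Omega|M_\bullet|$ is an equivalence.

\begin{thm}[Delooping]\label{delooping}
Let $\W\subseteq\A$ be classes closed under extensions. Then $K(\A,\W)$ is connective, and is an $\Omega$-spectrum from its first space onward. In particular, its infinite loop space is $\Omega|wS_\bullet\A|$. The corresponding statements hold for each $K_{l,m}(\A,\W)$.
\end{thm}

\begin{proof}
Let $k\ge1$, and put
\[M_n=|w\A^{\un\bullet\times\dots\times\un\bullet\times\un n}|,\]
with $k$ bullets. Then $M_1$ and $|M_\bullet|$ are the $k$th and $(k+1)$st spaces of $K(\A,\W)$. The space $M_0$ is a point. The space $M_1$ is connected, since it is the realization of a simplicial space that is a point in degree $0$.

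To check the Segal map, fix $l,m$ and the degrees $n_2,\dots,n_k$, and realize in the first direction only. By Proposition~\ref{posetadditivity}, the source and the target both restrict by homotopy equivalences to a product indexed by
\[\un{n_2}\times\dots\times\un{n_k}\times\un n\times G_{l,m}.\]
Its factors are $|S_\bullet\A|$ over the corner of $G_{l,m}$ and $|S_\bullet\W|$ elsewhere. The Segal map is itself given by restrictions, so it commutes with these equivalences. Realizing the other directions shows that $M_n\to M_1^n$ is an equivalence, and Segal's criterion applies. The spectrum is connective because its spaces are connected for $k\ge1$. For $K_{l,m}(\A,\W)$, keep $l$ and $m$ fixed throughout.
\end{proof}

\section{The Fibration Theorem}

We now compare two classes of weak equivalences. As in \cite{SS}, the idea is to use Additivity to split off the acyclic part of a grid.

\begin{thm}[Fibration]\label{fibration}
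Let $\V\subseteq\W$ be classes of objects of $\C$ closed under extensions. Then there is a homotopy fiber sequence of spectra
\[K(\W,\V)\to K(\C,\V)\to K(\C,\W).\]
\end{thm}

\begin{prop}\label{cocartesian}
Under these hypotheses, $K(\W,\W)$ is contractible, and the following square of spectra is homotopy cocartesian.
\[\begin{matrix}
K(\W)&\longrightarrow&K(\C)\\
\downarrow&&\downarrow\\
K(\W,\V)&\longrightarrow&K(\C,\V)
\end{matrix}\]
\end{prop}

\begin{proof}
Fix $P$ and $l$. The simplicial groupoid $[m]\mapsto\W^{P\times[l]^{\mathrm{op}}\times[m]}$ is the simplicial path space of $[m]\mapsto\W^{P\times[l]^{\mathrm{op}}\times\un m}$. The latter is a point in degree $0$, so the former has contractible realization \cite[Lemma 1.5.1]{Wal}. Hence every space of $K(\W,\W)$ is contractible.

Let $\A$ be either $\W$ or $\C$. Restriction to the points of $G_{l,m}$ gives a map of spectra
\[K_{l,m}(\A,\V)\to K(\A)\times K(\V)^N,\qquad N=(l+1)(m+1)-1.\]
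By Proposition~\ref{posetadditivity} it is an equivalence on first spaces, so it is a stable equivalence by Theorem~\ref{delooping}. It is natural in $\A$, and its composite with the degeneracy $K(\A)\to K_{l,m}(\A,\V)$ is the inclusion of the first factor. In bidegree $(l,m)$, the bottom row of the square is therefore equivalent to the top row multiplied by $K(\V)^N$. Such a square is homotopy cocartesian. Realization is a homotopy colimit, so it preserves this property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fibration}]
Consider the diagram
\[\begin{matrix}
K(\W)&\longrightarrow&K(\W,\V)&\longrightarrow&K(\W,\W)\\
\downarrow&&\downarrow&&\downarrow\\
K(\C)&\longrightarrow&K(\C,\V)&\longrightarrow&K(\C,\W).
\end{matrix}\]
Proposition~\ref{cocartesian}, applied to $\V\subseteq\W$ and to $\W\subseteq\W$, shows that the left square and the outer rectangle are homotopy cocartesian. So the right square is too, and its corner $K(\W,\W)$ is contractible. A cofiber sequence of spectra is a fiber sequence.
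\end{proof}

\section{The Localization Theorem}

The outer rectangle of the last diagram gives the following result.

\begin{thm}[Localization]\label{localization}
For any class $\W$ of objects of $\C$ that is closed under extensions, there is a homotopy fiber sequence of spectra
\[K(\W)\to K(\C)\to K(\C,\W).\]
\end{thm}

\begin{proof}
This is Proposition~\ref{cocartesian} with $\V=\W$.
\end{proof}

\begin{ex}
Over a noetherian ring $R$, the finitely generated projective modules are closed under extensions among all finitely generated modules. They are usually not closed under cokernels, so they are not a class of acyclic objects in the sense of \cite{SS}. Theorem~\ref{localization} applies to them directly, with first map $K(R)\to G(R)$.
\end{ex}

We next work out the localization sequence for matroids. It is known that $K_0(\Mat)=\Z^2$ \cite{EJS} and that $K_1(\Mat)=\Z/2$ \cite{Wit}. The following description of the whole spectrum is conjectured in \cite{Wit}. Its proof does not use Additivity. It is a dual and functorial version of Wittich's idea of changing the rank by free coextensions.

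\begin{thm}\label{matroids}
The ground set and the rank induce an equivalence $K(\Mat)\simeq\mathbb{S}\vee H\Z$.
\end{thm}

\begin{proof}
Taking ground sets, and the ranks of the values at single points, gives a natural map $\Mat^P\to\Fin^P\times\Z^P$. It induces a map $K(\Mat)\to K(\Fin)\times H\Z$, and $K(\Fin)\simeq\mathbb{S}$ by the Barratt--Priddy--Quillen theorem \cite{Seg}. It suffices to treat the first spaces. Taking homotopy fibers over $B\Z$, we must show that the infinite cyclic cover of $BQ\Mat$ determined by the rank maps to $BQ\Fin$ by an equivalence.

This cover is $B\widetilde Q$, for the following category $\widetilde Q$. An object is a finite set $E$ with a function $r\colon2^E\to\Z$ such that $r-r(\varnothing)$ is the rank function of a matroid. A morphism $(E',r')\to(E,r)$ is a subset $S\subseteq E$ with an injection $\iota\colon E'\to E\setminus S$, such that $r'(A)=r(S\cup\iota A)$ for all $A$. Forgetting $r$ gives the functor $u\colon\widetilde Q\to Q\Fin$ in question.

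For $b\le c$, let $\widetilde Q_{b,c}$ be the full subcategory on which $b\le r\le c$. Define endofunctors of it by
\[T(E,r)=(E,\min(r+1,c)),\qquad G(E,r)=(E\sqcup\{e\},r^+),\]
where $r^+(A)=r(A)$ and $r^+(A\cup\{e\})=\min(r(A)+1,c)$ for $A\subseteq E$. If $r(E)<c$, then $G$ adds a coloop, and if $r(E)=c$, it is the free extension. In either case $G(E,r)$ is an object of $\widetilde Q_{b,c}$, and so is its contraction $T(E,r)$. On morphisms, $T$ keeps $(S,\iota)$, and $G$ extends $\iota$ by $e\mapsto e$.

Deleting and contracting $e$ give natural transformations $\id\to G\leftarrow T$. So the identity of $B\widetilde Q_{b,c}$ is homotopic to $T$, and hence to $T^{c-b}$. But $T^{c-b}=\sigma u$, where $\sigma(E)$ is $E$ with the constant function $c$. Since $u\sigma=\id$, the functor $u$ is a homotopy equivalence on $\widetilde Q_{b,c}$. The category $\widetilde Q$ is the directed union of these subcategories, and the result follows.
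\end{proof}

\begin{ex}
Let $\W$ be the class of matroids of rank zero. Under Theorem~\ref{matroids}, the map $K(\W)\to K(\Mat)$ is the inclusion of $\mathbb{S}$. Theorem~\ref{localization} now gives $K(\Mat,\W)\simeq H\Z$.
\end{ex}

\section{The Realization Theorem}

In this section we show that the sum in Theorem~\ref{additivity} cannot be omitted.

\begin{thm}[Realization]\label{realization}
Let $Y$ be a connected pointed CW complex.
\begin{enumerate}
\item There is a CGW category $\C$ with $|S_\bullet\C|\simeq Y$ if and only if $\pi_1Y$ is abelian.
\item There is a CGW category $\C$ with a sum and with $|S_\bullet\C|\simeq Y$ if and only if $Y$ is an H-space.
\end{enumerate}
\end{thm}

For the construction, let $Y$ be a Kan complex with one vertex and with abelian fundamental group.

\begin{defn}
An object of the double category $\I_Y$ is a finite poset $L$ with a least element $0$ and a greatest element $1$, together with a simplicial map $NL\to Y$, called its \textbf{decoration}. We identify all one-point posets and call the resulting object $\varnothing$. An m-morphism is a decoration-preserving isomorphism onto an interval $[0,y]$. An e-morphism is a decoration-preserving isomorphism onto an interval $[x,1]$. The squares are the diagrams that commute as maps of posets.
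\end{defn}

\begin{lemma}\label{iscgw}
$\I_Y$ is a CGW category.
\end{lemma}

\begin{proof}
Isomorphisms are shared, and (Z) and (M) are clear. Every square is isomorphic to $\sq{[x,y]}{[x,1]}{[0,y]}{[0,1]}$ for some $x\le y$. Let $k$ and $c$ exchange the inclusions of $[x,1]$ and $[0,x]$. Both $\Ar_\square\E$ and $\Ar_\triangle\M$ are equivalent to the category of objects with a marked point $x$ and m-morphisms that preserve it, and $k$ respects these equivalences. So $k$ is an equivalence, and dually so is $c$. The squares with $x=y$ give (K).

For (A), we may assume that the objects $L$ and $L'$ both have at least two points. Let $L\vee L'$ be obtained by stacking $L'$ on $L$, identifying $1\in L$ with $0\in L'$. Form $C$ by gluing $L\vee L'$ and $L'\vee L$ along their least and greatest elements, with no further relations. Then $NC$ is the union of $N(L\vee L')$ and $N(L'\vee L)$ along the edge $0<1$. We must extend the given decorations to $NC$.

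The edges $0<1$ of $L$ and $L'$ represent elements $a,b\in\pi_1Y$. Send the edge $0<1$ of $C$ to an edge representing $ab=ba$. In each half of $NC$, the map is now defined on the union of $NL$, $NL'$ and this edge. That union is homotopy equivalent to a circle, and the map is null-homotopic on it. Since $Y$ is Kan, the map extends over both halves.
\end{proof}

A staircase $X$ in $\I_Y$ determines a chain $x_0\le\dots\le x_n$ in $X_{0n}$, such that $X_{ij}$ is identified with $[x_i,x_j]$. Applying the decoration to this chain gives a simplicial map $\epsilon\colon s_\bullet\I_Y\to Y$.

\begin{prop}\label{evaluation}
The map $\epsilon$ is a weak equivalence.
\end{prop}

\begin{proof}
Let $P$ be a finite poset. A simplicial map $g\colon NP\to s_\bullet\I_Y$ amounts to the following data, which we call a \emph{family} over $P$. There is an object $g[x,y]$ for each $x\le y$, with $g[x,x]=\varnothing$. There is a decoration-preserving map $g[x',y']\to g[x,y]$ for each inclusion of intervals, and these maps are functorial. Finally, write $\bar z\in g[x,y]$ for the image of the point $g[z,z]$. Then $g[x',y']$ must map isomorphically onto $[\bar x',\bar y']$. Isomorphic families give homotopic maps to $|S_\bullet\I_Y|$, and hence to $|s_\bullet\I_Y|$.

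Each map $\varphi\colon NP\to Y$ has a tautological family $\tau_\varphi$, in which $\tau_\varphi[x,y]$ is the interval $[x,y]\subseteq P$ decorated by $\varphi$. It satisfies $\epsilon\tau_\varphi=\varphi$. If $\varphi$ is null-homotopic, then it extends over the cone $N(P\cup\{\infty\})$, where $\infty$ is a new greatest element. Then $\tau_\varphi$ extends too, so it is null-homotopic.

We claim that every family $g$ is homotopic to $\tau_{\epsilon g}$. First define
\[g'[x,y]=[x,y]\times g[x,y],\]
decorated through the second projection. Let $*$ denote the one-point complex. The product of posets is a double functor $\I_*\times\I_Y\to\I_Y$, and $g'$ is the image of the pair consisting of the tautological family in $\I_*$ and $g$. The first member of this pair is null-homotopic, so $g'\simeq g$.

Next, for $x\le y$ consider the subposet
\[H_{x,y}=\{(z,\bar z,0):z\in[x,y]\}\ \cup\ \bigl(g'[x,y]\times\{1\}\bigr)\]
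of $[x,y]\times g[x,y]\times[1]$, decorated through the projection to $g[x,y]$. For $i\le j$ in $[1]$, let $h[(x,i),(y,j)]$ be the interval from $(x,\bar x,i)$ to $(y,\bar y,j)$ in $H_{x,y}$. If $x\le x'\le y'\le y$, then $H_{x',y'}$ maps isomorphically onto the interval from $(x',\bar x',0)$ to $(y',\bar y',1)$ in $H_{x,y}$. So $h$ is a family over $P\times[1]$. Its two ends are isomorphic to $\tau_{\epsilon g}$ and $g'$, which proves the claim.

Both simplicial sets have a single vertex. By simplicial approximation \cite{Kan}, every element of $\pi_k$ of either one is represented by a simplicial map out of an iterated barycentric subdivision of $\partial\Delta^{k+1}$. Such a subdivision is the nerve of a finite poset. The identity $\epsilon\tau_\varphi=\varphi$ shows that $\epsilon$ is surjective on $\pi_k$. If $\epsilon g$ is null-homotopic, then so is $\tau_{\epsilon g}$, and hence so is $g$. Thus $\epsilon$ is injective on $\pi_k$.
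\end{proof}

\begin{proof}[Proof of Theorem~\ref{realization}]
The group $\pi_1|S_\bullet\C|=K_0(\C)$ is abelian by \cite[Theorem 4.3]{CZ}. Together with Lemma~\ref{iscgw} and Proposition~\ref{evaluation}, this proves (1).

A sum induces a multiplication on $|S_\bullet\C|$, and the unit isomorphisms give the unit homotopies. Conversely, a connected H-space has abelian fundamental group. It is modeled by a one-vertex Kan complex $Y$ with a map $\mu\colon Y\times Y\to Y$ extending the fold map $Y\vee Y\to Y$. Then
\[(L,f)\oplus(L',f')=(L\times L',\ \mu\circ(f\times f'))\]
is a sum on $\I_Y$. This proves (2).
\end{proof}

Without a sum there is no preferred definition of the category of extensions. Any definition, however, yields a pointed CW complex $X$ with based maps $s,t,q\colon X\to|S_\bullet\C|$ that record the three terms. The trivial extensions yield based maps $i_1,i_2\colon|S_\bullet\C|\to X$ with
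\[(s,t,q)\circ i_1\simeq(\id,\id,*),\qquad(s,t,q)\circ i_2\simeq(*,\id,\id).\]
Say that $\C$ \emph{satisfies some form of Additivity} if there are such data for which $(s,q)$ is a homotopy equivalence.

\begin{cor}
\leavevmode
\begin{enumerate}
\item If $\C$ satisfies some form of Additivity, then $|S_\bullet\C|\simeq|S_\bullet\C'|$ for a CGW category $\C'$ with a sum.
\item There is a CGW category that satisfies no form of Additivity.
\item There is a CGW category $\C$ with a sum such that $|S_\bullet\C|$ is not a loop space.
\end{enumerate}
\end{cor}

\begin{proof}
If $(s,q)$ is an equivalence, then $t\circ(s,q)^{-1}$ is an H-space structure on $|S_\bullet\C|$. Now (1) follows from Theorem~\ref{realization}. For (2), realize $S^2$, which is not an H-space. For (3), realize $S^7$, which is an H-space but has no homotopy associative multiplication \cite{Jam}.
\end{proof}

\appendix

\section{Filtered objects in ECGW categories}\label{appendix}

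This appendix proves Proposition~\ref{comparison}. Let $\C$ be an ECGW category. We call its squares \emph{pseudo-commutative}, to keep them apart from the distinguished ones. We use the following facts from \cite{SS}.
\begin{itemize}
\item[(a)] The functors $k$ and $c$ match pseudo-commutative squares with good squares. A pseudo-commutative square is determined up to unique isomorphism by its bottom and right edges (Lemma 3.14). By (M), its top edge is therefore determined by the other three.
\item[(b)] If the lower part and the composite of two vertically stacked diagrams are pseudo-commutative, then so is the upper part (axiom (PBL)).
\item[(c)] A good square in $\M$ is a $\star$-pushout exactly when it induces an isomorphism on cokernels (axiom ($\star$) and Lemma A.1). An m-morphism out of a $\star$-pushout is determined by its two restrictions (axiom ($\star$) and Remark 3.6). The duals hold in $\E$, with the same proofs.
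\item[(d)] We have $B'\star_B(B\star_AC)\cong B'\star_AC$ (Corollary A.2).
\item[(e)] The operation $\star_\varnothing$ is functorial in m-morphisms and in e-morphisms, and it preserves distinguished squares. The inclusions of the summands commute with m-morphisms, and form pseudo-commutative squares with e-morphisms (Propositions A.3, A.4, A.11 and A.12).
\end{itemize}

\begin{lemma}\label{ecgwsum}
The operation $A\oplus B=A\star_\varnothing B$ is a symmetric sum.
\end{lemma}

\begin{proof}
By (e) it is a sum, with unit isomorphisms given by the inclusions $\iota_A$. Let $\pi_A\colon A\erto A\oplus B$ be the sum of $1_A$ and $\varnothing\erto B$, and define $\pi_B$ likewise. By (e), $\pi_A$ is a cokernel of $\iota_B$, and the diagram
\begin{equation}\label{biproduct}
\sq AAA{A\oplus B},\qquad\text{with edges }1_A,\ 1_A,\ \iota_A,\ \pi_A,
\end{equation}
is pseudo-commutative. By (a), these two properties determine $\pi_A$. Applying $c$ to \eqref{biproduct} and using (c) shows that $\pi_A$ and $\pi_B$ exhibit $A\oplus B$ as a $\star$-pushout in $\E$. Thus m-morphisms out of an iterated sum are determined by their composites with the maps $\iota$, and e-morphisms by their composites with the maps $\pi$.

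The universal property gives a symmetry isomorphism, and (d) gives
\[(A\oplus B)\oplus C\cong(A\oplus B)\star_B(B\oplus C)\cong A\oplus(B\oplus C).\]
These commute with the maps $\iota$, so they are coherent and natural in m-morphisms. Each map $\pi$ into an iterated sum is determined by the maps $\iota$: it is the cokernel of the inclusion of the other summands, normalized as in \eqref{biproduct}. So the isomorphisms commute with the maps $\pi$ as well, and they are natural in e-morphisms.
\end{proof}

\begin{lemma}\label{property}
A $P$-diagram $X$ underlies at most one filtered object. It underlies one if and only if
\begin{equation}\label{split}
\sq{X_G}{X_G}{X_G}{X_{G\cup H}}\text{ is pseudo-commutative for all independent }G,H.
\end{equation}
In that case $\sq{X_{L\cap U}}{X_U}{X_L}{X_D}$ is pseudo-commutative for every convex $D$, every lower $L\subseteq D$ and every upper $U\subseteq D$.
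\end{lemma}

\begin{proof}
By (N) and (U), the map $\theta_{G,H}$ must carry the maps $\iota$ and $\pi$ to the structure maps of $X$. This gives uniqueness, and \eqref{split} follows from \eqref{biproduct}. Conversely, assume \eqref{split}. Applying $k$ and (c) shows that $X_{G\cup H}$ is a $\star$-pushout of $X_G$ and $X_H$ under $\varnothing$. This gives an isomorphism $\theta_{G,H}$ compatible with the maps $\iota$, and hence with the maps $\pi$. Conditions (N), (U) and (S) can be checked on summands, where they hold.

For the last claim, put $G=L\cap U$ and $H=D\setminus(L\cup U)$. These are independent. Apply $X$ to the grid
\[\begin{bmatrix}G&G&U\\G&G\cup H&U\cup H\\L&L\cup H&D\end{bmatrix}.\]
The upper left diagram becomes \eqref{split}, and the other three are squares of $\Cx(P)$. Their composite is the required square.
\end{proof}

Let $\mathcal F(P)$ be the groupoid of functors $F$ from the lattice of lower subsets of $P$ to $\M$, such that $F(\varnothing)=\varnothing$ and each $F(L\cup L')$ is the $\star$-pushout of $F(L)$ and $F(L')$ under $F(L\cap L')$.

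\begin{lemma}\label{lattice}
Restriction to lower subsets is an equivalence $\C^P\to\mathcal F(P)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{property} with $D=L\cup L'$ and $U=D\setminus L'$, and take kernels. By (c), the restriction of a filtered object lies in $\mathcal F(P)$.

To construct an inverse, let $F\in\mathcal F(P)$. A \emph{presentation} of a convex subset $D$ is a pair of lower subsets $L\subseteq L'$ with $L'\setminus L=D$. There is a least presentation, in which $L'$ is generated by $D$. Let $X_D$ be a cokernel of $F(L)\mrto F(L')$ for this presentation, choosing $X_D=F(D)$ if $D$ is lower. Two nested presentations $(L_1,L_1')\le(L_2,L_2')$ give a $\star$-pushout under $F$. By (c), we can therefore choose cokernel maps $X_D\erto F(L')$ for all presentations so that
\begin{equation}\label{nested}
\sq{X_D}{X_D}{F(L_1')}{F(L_2')}\text{ is pseudo-commutative, with the identity on top,}
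\end{equation}
whenever $(L_1,L_1')$ is the least one. For an arbitrary nested pair, (c) gives such a square with some automorphism on top. Composing with the square from the least presentation and using (a) shows that this automorphism is the identity. So \eqref{nested} always holds.

Let $D_1\subseteq D$ be lower, with complement $D_2$, and choose a presentation $(L,L')$ of $D$. The flag $F(L)\mrto F(L\cup D_1)\mrto F(L')$, with the chosen cokernels, extends uniquely to a staircase. This gives an extension
\[X_{D_1}\mrto X_D\elto X_{D_2}.\]
To see that it does not depend on the presentation, compare with the least presentation $(L_0,L_0')$. After composing with the squares \eqref{nested}, the two m-morphisms are top edges of squares $\sq{X_{D_1}}{X_D}{F(L_0\cup D_1)}{F(L')}$ with the same other three edges. They agree by (a). By (b), applied to the squares \eqref{nested} for $D$ and $D_2$, the two e-morphisms are the sides of a square whose top and bottom are identities. So they agree too.

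Each composable pair and each square of $\Cx(P)$ lies in the staircase of a single flag of lower subsets. Hence $X$ is a $P$-diagram. Now let $G,H$ be independent, and let $(L,L')$ present $G\cup H$. Stack the diagram in \eqref{split} on the distinguished square $\sq{X_G}{X_{G\cup H}}{F(L\cup G)}{F(L')}$. The composite is an instance of \eqref{nested} for $G$, so (b) proves \eqref{split}.

Thus $X$ is a filtered object that restricts to $F$, and the construction is functorial in $F$. If $F$ is the restriction of a filtered object $X'$, then the e-morphisms of $X'$ are cokernel maps satisfying \eqref{nested}, by Lemma~\ref{property}. So the construction returns $X'$ up to canonical isomorphism.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{comparison}]
The first claim is Lemma~\ref{ecgwsum}. Given $X\in\C^{\un2\times\un n}$, take its values on products of intervals. By Lemma~\ref{property} and (a), the mixed faces of this diagram are pseudo-commutative and the other faces are good. It is therefore a staircase in $E(\C,\C,\C)$. This defines a simplicial functor that commutes with the projections.

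A staircase is determined, up to unique isomorphism, by its flag of m-morphisms. By (a), a flag in $E(\C,\C,\C)$ amounts to a ladder of good squares with rungs $A_i\mrto C_i$ for $0\le i\le n$, where $A_0=C_0=\varnothing$. By Lemma~\ref{lattice}, it remains to show that $\mathcal F(\un2\times\un n)$ is equivalent to the groupoid of such ladders.

The lower subsets of $\un2\times\un n$ correspond to pairs $n\ge i\ge j\ge0$, the lengths of their two rows. The ladder of $F$ has $A_i=F(i,0)$ and $C_i=F(i,i)$, and we must have
\[F(i,j)=A_i\star_{A_j}C_j.\]
So every isomorphism of ladders extends uniquely. Conversely, given a ladder, this formula defines a functor by the universal property of $\star$. For $j\le i\le i'$, fact (d) gives $F(i',j)=A_{i'}\star_{A_i}F(i,j)$. For $j\le j'\le i\le i'$, a second application gives
\[F(i',j')=F(i',j)\star_{F(i,j)}F(i,j').\]
This covers all unions of incomparable lower subsets, so $F\in\mathcal F(\un2\times\un n)$.
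\end{proof}

\end{document}
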